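\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathcal K}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bU}{\mathbf U}
\newcommand{\bff}{\mathbf f}
\newcommand{\bP}{\boldsymbol\Phi}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\dv}{\dot{\mathbf v}}
\newcommand{\Oe}{\Omega_\eta}
\newcommand{\la}{\lessapprox}

\begin{document}

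\title[Serrin condition for nonlinear shells]{The Ladyzhenskaya--Prodi--Serrin condition for fluids interacting with nonlinear elastic shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional incompressible Navier--Stokes equations inside a shell governed by the nonlinear Koiter energy. The shell has mass but no viscosity, and it moves along the normal of an arbitrary closed reference surface. Its equation is therefore quasilinear and dispersive.

We show that a weak solution with regular data whose velocity lies in $L^r_tL^s_x$, with $2/r+3/s\le1$ and $s>3$, is a strong solution and is the only weak solution. No regularity of the shell beyond finite energy is assumed.

The proof has three parts: {\bf (i)} an approximation that discretizes only the volume swept out by the shell, {\bf (ii)} an acceleration estimate in which the viscosity of the fluid controls the nonlinearity of the shell, and {\bf (iii)} weak-strong uniqueness in the full energy class, where the fluid domain need not be Lipschitz.
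\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Prodi \cite{Pr}, Serrin \cite{Se} and Ladyzhenskaya \cite{La}, a Leray--Hopf solution of the three-dimensional Navier--Stokes equations on $I=(0,T)$ is regular and unique once
\begin{equation}\label{LPS}
\bv\in L^r(I;L^s),\qquad \tfrac2r+\tfrac3s\le1,\qquad 3<s\le\infty .
\end{equation}
If the fluid is enclosed by an elastic wall, the wall is a second possible source of singularities. The question is whether \eqref{LPS} excludes these too.

Breit, Mensah, Schwarzacher and Su \cite{BMSS} gave a positive answer under three restrictions. Their shell equation is \emph{linear}. It is \emph{visco-elastic}, hence parabolic. Finally, the displacement is \emph{assumed} to be bounded in $C^1$, and uniqueness holds among solutions with Lipschitz displacement. They pose the removal of the Lipschitz assumption as an open problem, and they point out that their model does not represent nonlinear Koiter shells.

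We remove the three restrictions simultaneously. We prove the Ladyzhenskaya--Prodi--Serrin theorem for the undamped nonlinear Koiter shell, the model for which Muha and Schwarzacher \cite{MS} constructed weak solutions.

\subsection{Earlier work on fluid-structure interactions}
Weak solutions for linear elastic shells are due to Lengeler and R\r{u}\v{z}i\v{c}ka \cite{LR}. The extension to the nonlinear Koiter energy in \cite{MS} rests on the observation that the dissipation of the fluid gives fractional extra regularity to the shell. We use this observation at a higher level of differentiability.

Strong solutions are known for short times for nonlinear shells without inertia \cite{CS} or with damping \cite{MRR}, and recently for perfectly elastic linear shells \cite{BMSS2}. For two-dimensional fluids and linear structures there are global results, see \cite{GH,Br} with damping and \cite{SSu,BMSS2,Liu} without. Weak-strong uniqueness for linear plates was proved by Schwarzacher and Sroczinski \cite{SSr}. The conditional theory of \cite{BMSS} has been carried over to compressible fluids in \cite{NM}, again for visco-elastic shells. We are not aware of an earlier Serrin-type criterion, or of a weak-strong uniqueness theorem, for nonlinear Koiter shells.

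\subsection{The fluid-structure interaction problem}
Let $\Omega\subset\R^3$ be a bounded smooth domain with connected boundary $\omega$ and outer normal $\bn$. Choose $L>0$ such that $x=y+z\bn(y)$, with $y\in\omega$ and $|z|<L$, are coordinates on a neighbourhood of $\omega$. In these coordinates $dx=m(y,z)\,dy\,dz$, where $dy$ is the surface measure and $m>0$ is smooth. For a continuous function $\eta:\omega\to(-L,L)$ put $\bphi_\eta(y)=y+\eta(y)\bn(y)$, and let $\Oe$ be the domain enclosed by $\bphi_\eta(\omega)$. Let $\mathbf N_\eta$ be its outer normal multiplied by the area element of $\bphi_\eta$. Then $\bn\cdot\mathbf N_\eta=m_\eta:=m(\cdot,\eta)$.

With all physical constants set to one, the system is
\begin{equation}\label{system}
\left\{\begin{aligned}
&\partial_t^2\eta+K'(\eta)=g-\bn\cdot(\boldsymbol\tau\circ\bphi_\eta)\mathbf N_\eta&&\text{on }I\times\omega,\\
&\partial_t\bv+(\bv\cdot\nabla)\bv=\Div\boldsymbol\tau+\bff,\quad\Div\bv=0&&\text{in }I\times\Oe,\\
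&\bv\circ\bphi_\eta=\partial_t\eta\,\bn&&\text{on }I\times\omega .
\end{aligned}\right.
\end{equation}
Here $\boldsymbol\tau=2\D\bv-\pi\mathbb I$, and $\D$ is the symmetric gradient. The initial values $(\eta_0,\eta_*,\bv_0)$ of $(\eta,\partial_t\eta,\bv)$ and the forces satisfy
\begin{equation}\label{data}
\begin{gathered}
\eta_0\in H^4(\omega),\quad\|\eta_0\|_\infty<L,\quad\eta_*\in H^2(\omega),\quad
\bff\in C^\infty(\overline I\times\R^3),\quad g\in C^\infty(\overline I\times\omega),\\
\bv_0\in H^2(\Omega_{\eta_0}),\quad\Div\bv_0=0,\quad\bv_0\circ\bphi_{\eta_0}=\eta_*\bn .
\end{gathered}
\end{equation}
The nonlinear Koiter energy, in the form of \cite{CR,MS}, is
\begin{equation}\label{koiter}
K(\eta)=\frac{h_0}4\int_\omega\mathcal A\mathbb G(\eta):\mathbb G(\eta)\,dy+\frac{h_0^3}{48}\int_\omega\mathcal A\mathbb R(\eta):\mathbb R(\eta)\,dy .
\end{equation}
Here $h_0>0$ is the thickness and $\mathcal A$ is a smooth positive definite elasticity tensor. In local coordinates,
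\[
\mathbb G_{ij}=\partial_i\bphi_\eta\cdot\partial_j\bphi_\eta-\partial_i\bphi_0\cdot\partial_j\bphi_0,\qquad
\mathbb R_{ij}=\partial_{ij}\bphi_\eta\cdot\mathbf N_\eta-\partial_{ij}\bphi_0\cdot\bn .
\]

We use only two properties of $K$. A \emph{monomial of weight $j$} is an expression $a(y,\eta)[\nabla^{k_1}\eta,\dots,\nabla^{k_p}\eta]$ with $p\ge0$, $k_i\ge1$ and $\sum k_i\le j$, where $a$ is a smooth tensor on $\omega\times(-L,L)$.
\begin{itemize}
\item[(K1)] $K(\eta)=\int_\omega\big(\frac12\mathbb C(y,\eta)\nabla^2\eta:\nabla^2\eta+P\big)\,dy$. The tensor $\mathbb C$ is smooth, symmetric and positive definite. The term $P$ is a finite sum of monomials of weight $4$ in $\nabla\eta$ and $\nabla^2\eta$, each containing $\nabla^2\eta$ at most once.
\item[(K2)] For each $\ell<L$ there are $c,C>0$ such that $K(\eta)\ge c\|\eta\|_{H^2}^2-C$ whenever $\|\eta\|_\infty\le\ell$.
\end{itemize}
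The energy \eqref{koiter} has both. Indeed, $\mathbf N_\eta$ is affine in $\nabla\eta$, so $\mathbb R-m_\eta\nabla^2\eta$ is a polynomial of degree two in $\nabla\eta$. Moreover, $\mathbb G-\nabla\eta\otimes\nabla\eta$ depends only on $(y,\eta)$. Thus the first integral controls $\|\nabla\eta\|_4^4$, and then the second controls $\|\nabla^2\eta\|_2^2$.

\subsection{Main result}
Weak and strong solutions are defined in Section \ref{sec:solutions}. The displacement of a weak solution is only known to lie in $L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)$. As usual, it is considered on a time interval on which the shell stays in the coordinate neighbourhood $|z|<L$.

\begin{theorem}\label{thm:main}
Let $K$ be the nonlinear Koiter energy \eqref{koiter}, or any energy satisfying {\rm(K1)} and {\rm(K2)}. Let $(\eta,\bv)$ be a weak solution of \eqref{system} on $I$ with data \eqref{data}. Suppose that
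\[
\bv\in L^r(I;L^s(\Oe)),\qquad\tfrac2r+\tfrac3s\le1,\qquad3<s\le\infty .
\]
Then $(\eta,\bv)$ is a strong solution on $I$. In particular,
\[
\operatorname*{ess\,sup}_I\big(\|\eta\|_{H^4}+\|\partial_t\eta\|_{H^2}+\|\partial_t^2\eta\|_{L^2}+\|\bv\|_{H^2}+\|\partial_t\bv\|_{L^2}+\|\pi\|_{H^1}\big)<\infty .
\]
Every weak solution with the same data coincides with $(\eta,\bv)$.
\end{theorem}

So, while \eqref{LPS} holds, the shell can neither focus its waves into a singularity nor develop an infinite slope. We do not treat the endpoint $s=3$, tangential displacements, or the variant of \eqref{koiter} in which $\mathbf N_\eta$ is replaced by the unit normal.

\begin{remark}
Some condition on $\bv$ is needed. The forced Navier--Stokes blow-up due to OpenAI, in the form of \cite[Corollary 1.3]{LRe}, has compactly supported velocity and pressure. Rescaled to fit into $\Omega$, it solves \eqref{system}, \eqref{koiter} with $\eta=0$, $g=0$ and smooth $\bff$.
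\end{remark}

The acceleration estimate of \cite{BMSS} tests the system with $\partial_t^2\eta$. This produces $\int|\Delta\partial_t\eta|^2$ with the wrong sign, a term that is controlled there by the viscosity of the shell. We differentiate the system in time instead, as was done for undamped beams in \cite{SSu}. Write $\Lambda^4$ for the size of the resulting second-order energy. There are two kinds of error terms.

The first kind includes the convective term. These terms are critical and are handled by Gr\"onwall's lemma, so their constants must not depend on $\|\nabla\eta\|_\infty$. This can be arranged because $\Oe$ is a John domain with constants that depend only on the energy.

The second kind comes from the motion of the boundary and from the third derivative of $K$. Up to powers of $\log\Lambda$, these terms are bounded by
\[
\Lambda^2\int G\,\min(\Lambda^{3/2},\Lambda G)\big(\|\bv\|_\infty+\|\nabla\bv\|_3\big)\,dt ,
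\]
where $G(t)$ collects the normalized dissipation rates and the Serrin norm. The minimum reflects the mass of the shell together with half a derivative of damping that the fluid transfers to it. We show that \eqref{LPS} makes this expression smaller than $\Lambda^4$ by a fixed power of $\Lambda$, which absorbs all logarithms. In particular, no preliminary Lipschitz bound for the shell has to be proved.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the tools. Approximate solutions are built in Section \ref{sec:approx}, and the acceleration estimate is proved for them in Section \ref{sec:acc}. Section \ref{sec:unique} treats weak-strong uniqueness. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
The norms $\|\cdot\|_p$ and $\|\cdot\|_{H^k}$ are taken over $\omega$ or over the current fluid domain. Integrals without a domain are over the fluid domain. A subscript $t$ denotes a time derivative. On $\omega$ we use covariant derivatives and put $|\nabla|=(-\Delta)^{1/2}$. We recall three facts on $\omega$: the inequality $\|\xi\|_\infty^2\lesssim\|\xi\|_2\|\xi\|_{H^2}$ holds, $H^a$ multiplies $H^b$ if $a>1$ and $|b|\le a$, and $H^1\cdot H^1\subset H^{1/2}$.

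Throughout this section
\begin{equation}\label{standing}
\|\eta\|_\infty\le\ell<L,\qquad\|\eta\|_{H^2}\le C_0 .
\end{equation}
Constants in $\lesssim$ may depend on $\Omega$, $K$, $\ell$ and $C_0$, but not otherwise on $\eta$.

\subsection{Function spaces on variable domains}
Traces $\bb\circ\bphi_\eta$ are taken along the lines $y=\mathrm{const}$. We call $\bP\in H^1(\Oe)$ \emph{admissible with flux $\phi$} if
\[
\Div\bP=0,\qquad\bP\circ\bphi_\eta=\phi\,\bn/m_\eta .
\]
For such fields Gauss's formula reads $\int\bP\cdot\nabla\psi=\int_\omega\phi\,\psi\circ\bphi_\eta$, see \cite{LR}. In particular $\int_\omega\phi=0$.

We describe the shell by the swept volume
\[
\zeta(y)=\int_0^{\eta(y)}m(y,z)\,dz,\qquad\text{and put}\qquad\K(\zeta)=K(\eta),\quad\rho(y,\zeta)=m_\eta^{-2}.
\]
The coupling condition then says that $\bv$ is admissible with flux $\zeta_t=m_\eta\eta_t$. Consequently
\begin{equation}\label{reynolds}
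\frac d{dt}\int_{\Oe}\psi=\int_{\Oe}(\partial_t\psi+\bv\cdot\nabla\psi).
\end{equation}
With $\rho'=\partial_\zeta\rho$ we have
\[
\eta_{tt}/m_\eta=\mathfrak a:=\rho\zeta_{tt}+\tfrac12\rho'\zeta_t^2 .
\]

Let $\Psi(x)=x+\lambda(x)\bn(y)$ be increasing along normal lines. Its Piola transform is $\mathcal P\bb=((\det\nabla\Psi)^{-1}\nabla\Psi\,\bb)\circ\Psi^{-1}$. It preserves solenoidality and maps the field $\bn/m$ to itself, so it preserves admissibility and flux. If $\Psi$ depends on time, $\bw=\Psi_t\circ\Psi^{-1}$ and $\Div\bb=0$, then
\begin{equation}\label{piola}
\partial_t(\mathcal P\bb)+\curl(\mathcal P\bb\times\bw)=\mathcal P\partial_t\bb .
\end{equation}

The next lemma is a quantitative form of the observation of Jerison and Kenig \cite{JK} that Zygmund domains are non-tangentially accessible.

\begin{lemma}\label{lem:john}
Under \eqref{standing}, every $\bb\in H^1(\Oe)$ satisfies
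\[
\|\bb\|_6+\|\bb\circ\bphi_\eta\|_4\lesssim\|\bb\|_{H^1}\lesssim\|\D\bb\|_2+\|\bb\|_2 .
\]
\end{lemma}

\begin{proof}
We claim that a point of $\Oe$ at a small distance $d$ from the boundary can be joined to a point at distance at least $2d$ by a curve of length at most $Cd$ that stays at distance at least $d/C$. This property can be iterated, so it is invariant under bi-Lipschitz maps. We may therefore work in a chart in which the domain is $\{z<\eta(y)\}$.

Let $(y_0,z_0)$ be the point. By the Sobolev--Poincar\'e inequality in the plane there is an affine function $A$ with $|\eta-A|\le C'd$ on $B_{10d}(y_0)$, where $C'$ depends only on the bounds \eqref{standing}. If $|\nabla A|\le10C'$, the oscillation of $\eta$ on this disc is at most $Cd$. We then move down by $(C+2)d$, which never decreases the distance to the graph. If $|\nabla A|>10C'$, the graph over the disc lies within distance $d/10$ of the plane $z=A(y)$. We then move by $2d$ along the inner normal of that plane. This proves the claim.

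Repeating the step, and finally moving along $-\bn$ into a fixed compact subset of $\Omega_{-\ell}$, shows that $\Oe$ is a John domain with uniform constants. In such domains the Sobolev and Korn inequalities hold with uniform constants \cite{Bo,DRS}. Integration along normal lines gives $\|\bb\circ\bphi_\eta\|_4^4\lesssim\int(|\bb|^4+|\bb|^3|\nabla\bb|)\lesssim\|\bb\|_{H^1}^4$.
\end{proof}

\subsection{Extension on variable domains}
Fix a smooth cut-off $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,(L-\ell)/2)$. For $h\ge0$ put $E\xi(\cdot,h)=\chi(h)e^{h^2\Delta}\xi$. By the spectral theorem and the maximum principle,
\begin{equation}\label{E}
\|E\xi\|_{H^j(\omega\times\R_+)}\lesssim\|\xi\|_{H^{j-1/2}}\quad(j\ge0),\qquad\|E\xi\|_\infty\lesssim\|\xi\|_\infty .
\end{equation}
In particular $\|E\xi\|_3\lesssim\|\xi\|_2$.

\begin{lemma}\label{lem:ext}
Let $\eta$ be smooth and put $M=(1+\|\nabla\eta\|_\infty)^2$. The flux of an admissible field $\bP$ satisfies $\|\phi\|_{H^{1/2}}\lesssim M\|\bP\|_{H^1}$. Conversely, every smooth $\phi$ of mean zero is the flux of an admissible field $\mathcal S_\eta\phi$ with
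\begin{align*}
\|\mathcal S_\eta\phi\|_2&\lesssim M\|\phi\|_{H^{-1/2}},\\
\|\mathcal S_\eta\phi\|_{H^1}&\lesssim M\|\phi\|_{H^{1/2}}+\|\nabla^2\eta\|_\infty\|\phi\|_{H^{-1/2}},\\
\|\partial_t(\mathcal S_\eta\phi)\|_2&\lesssim M\big(\|\phi_t\|_{H^{-1/2}}+\|\eta_t\|_\infty\|\phi\|_{H^{1/2}}\big)+\|\nabla\eta_t\|_4\|\phi\|_2 .
\end{align*}
\end{lemma}

\begin{proof}
The first claim is the trace theorem in the variables $(y,h)$, where $h=\eta(y)-z$. For the second put $\bb=\partial_h\nabla_yE\Delta^{-1}\phi$. This field obeys the Sobolev bounds in \eqref{E} and vanishes at $h=0$. Define
\[
\mathcal S_\eta\phi=m^{-1}\big[(\mathbb I+z\nabla\bn)\bb+(E\phi+\bb\cdot\nabla\eta)\bn\big],\qquad\text{evaluated at }h=\eta(y)-z .
\]
This is the Piola transform, under the coordinate map, of the field $(\bb,E\phi+\bb\cdot\nabla\eta)$, which is solenoidal in $(y,z)$. The bounds follow from the chain rule and \eqref{E}. For the last term use $\|\bb\|_{L^2_hL^4_y}\lesssim\|\bb\|_{H^{1/2}}\lesssim\|\phi\|_2$.
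\end{proof}

\subsection{The elastic energy}

\begin{lemma}\label{lem:K}
On the set \eqref{standing}, the derivatives of $\K$ are bounded multilinear forms on $H^2(\omega)$. Moreover, for $j\in\{\frac32,2\}$,
\begin{gather}
\K''(\zeta)[\xi,\xi]\ge c\|\xi\|_{H^2}^2-C\|\xi\|_2^2,\qquad|\K'''(\zeta)[\xi,\xi,\xi]|\lesssim\|\xi\|_\infty\|\xi\|_{H^2}^2,\label{Ka}\\
\|\K'(\zeta)\|_2\lesssim1+\|\zeta\|_{H^4},\qquad\K'(\zeta)[|\nabla|^{2j}\zeta]\ge c\|\zeta\|_{H^{2+j}}^2-C,\label{Kb}\\
\K''(\zeta)[\xi,|\nabla|\xi]\ge c\|\xi\|_{H^{5/2}}^2-C\|\xi\|_{H^2}^2-C\|\zeta\|_{H^{5/2}}^2\|\xi\|_{H^{3/2}}^2 .\label{Kc}
\end{gather}
\end{lemma}

\begin{proof}
The functional $\K$ again has the form (K1), with leading tensor $\rho\mathbb C$. Its $p$-th derivative is a sum of terms
\[
\int_\omega c\,[\nabla^{k_1}\xi_1,\dots,\nabla^{k_p}\xi_p],\qquad0\le k_i\le2,\quad k:=\sum k_i\le4 .
\]
Here $c$ is a monomial of weight $4-k$ in $\nabla\zeta$ and $\nabla^2\zeta$, so it is bounded in $L^{4/(4-k)}$. H\"older's inequality and $\|\nabla^i\xi\|_{4/i}\lesssim\|\xi\|_\infty^{1-i/2}\|\xi\|_{H^2}^{i/2}$ give the first assertion and the bound for $\K'''$. In $\K''[\xi,\xi]$ all terms except the principal one have $k\le3$. They are $O(\|\xi\|_\infty^{1/2}\|\xi\|_{H^2}^{3/2})$, and \eqref{Ka} follows.

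Next, $\K'(\zeta)=\rho\mathbb C[\nabla^4\zeta]+\mathfrak r$, where $\mathfrak r$ consists of monomials of weight $4$ without fourth derivatives. The worst ones satisfy
\[
\|\nabla\zeta\|_8\|\nabla^3\zeta\|_{8/3}+\|\nabla^2\zeta\|_4^2\lesssim\|\zeta\|_{H^{13/4}},\qquad\text{so}\qquad\|\mathfrak r\|_2\lesssim1+\|\zeta\|_{H^{13/4}} .
\]
By interpolation with $H^2$, the contribution of $\mathfrak r$ to the second inequality in \eqref{Kb} is subquadratic in $\|\zeta\|_{H^{2+j}}$.

Consider the non-principal terms $\int_\omega c\,[\nabla^{k_1}\xi,\nabla^{k_2}|\nabla|\xi]$ in \eqref{Kc}. For $k_2\le1$, H\"older's inequality as above bounds them by $\|\xi\|_{H^2}\|\xi\|_{H^{5/2}}$. For $k_2=2$ we estimate $c\,\nabla^{k_1}\xi$ in $H^{1/2}$. The bound is $\|\xi\|_{H^2}$ if $k_1=1$, and $(1+\|\zeta\|_{H^{5/2}})\|\xi\|_{H^{3/2}}$ if $k_1=0$.

It remains to treat the principal parts. The tensors $\rho\mathbb C$ form a bounded subset of $H^2$, which is precompact in $H^{3/2}$. So each of them lies within a prescribed $H^{3/2}$-distance of one of finitely many smooth, uniformly elliptic tensors. For those, G\aa rding's inequality holds with a leading constant that depends only on the ellipticity. The difference is a small multiplier on $L^2$ and on $H^{\pm1/2}$, and is absorbed.
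\end{proof}

\subsection{The concept of solutions}\label{sec:solutions}

\begin{definition}
A \emph{weak solution} is a pair $(\eta,\bv)$ with the following properties.
\begin{itemize}
\item[(a)] $\eta\in L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)$, $\eta(0)=\eta_0$ and $\max_{\overline I\times\omega}|\eta|<L$.
\item[(b)] $\bv\in L^\infty(I;L^2(\Oe))\cap L^2(I;H^1(\Oe))$ is admissible with flux $\zeta_t$ for a.e.\ $t$.
\item[(c)] Let $\xi\in L^\infty(I;H^2)\cap W^{1,\infty}(I;L^2)$ and $\bP\in L^\infty(I;H^1(\R^3))\cap W^{1,\infty}(I;L^2(\R^3))$, with $\Div\bP=0$ in $\Oe$ and $\bP\circ\bphi_\eta=\xi\bn$. Then
\begin{align*}
\frac d{dt}\Big(\int\bv\cdot\bP+\int_\omega\eta_t\xi\Big)
&=\int\big(\bv\cdot(\partial_t\bP+(\bv\cdot\nabla)\bP)-2\D\bv:\D\bP+\bff\cdot\bP\big)\\
&\quad+\int_\omega(\eta_t\xi_t+g\xi)-K'(\eta)[\xi].
\end{align*}
\item[(d)] The energy inequality holds:
\[
\frac d{dt}\Big(\tfrac12\|\bv\|_2^2+\tfrac12\|\eta_t\|_2^2+K(\eta)\Big)+2\|\D\bv\|_2^2\le\int\bff\cdot\bv+\int_\omega g\eta_t .
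\]
\end{itemize}
Both (c) and (d) are understood after integration from $0$ to a.e.\ $t$, with the initial data inserted at time $0$.
\end{definition}

\begin{definition}
A \emph{strong solution} is a triple $(\eta,\bv,\pi)$ with $\max|\eta|<L$ for which the norms in Theorem \ref{thm:main} are finite, \eqref{system} holds a.e., and the initial data are attained.
\end{definition}

\subsection{The Stokes equations on small scales}
Put $\|\bv\|_{(k)}=\|\nabla^2\bv\|_6+k^2\|\bv\|_6$.

\begin{lemma}\label{lem:stokes}
Let $\eta$ be smooth, $k\ge1+\|\eta\|_{C^2}$, $s\in(3,\infty]$ and $\theta=3/s$. Then, with constants independent of $k$,
\begin{align}
k\|\nabla\bv\|_6+k^{3/2}\|\bv\|_\infty&\lesssim\|\bv\|_{(k)},&\|(\bv\cdot\nabla)\bv\|_6&\lesssim k^{\theta-1}\|\bv\|_s\|\bv\|_{(k)},\label{GN1}\\
\|\bv\|_\infty&\lesssim k^{-3/2}\|\nabla^2\bv\|_6+k^\theta\|\bv\|_s,&\|\nabla\bv\|_{12}^2&\lesssim\|\bv\|_\infty\|\bv\|_{(k)} .\label{GN2}
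\end{align}
If $\Div\bv=0$, $\bv=\bw$ on $\partial\Oe$ and $p\in\{2,6\}$, then for every $\pi$
\begin{equation}\label{stokes}
\|\nabla^2\bv\|_p\lesssim\|\Delta\bv-\nabla\pi\|_p+\|\nabla^2\bw\|_p+k^2(\|\bv\|_p+\|\bw\|_p).
\end{equation}
\end{lemma}

\begin{proof}
The function $z-\eta(y)$ has a gradient of modulus at least $1$ and a Hessian of size $O(k)$. Hence on balls of a fixed radius the boundary of the dilated domain $k\Oe$ is, after a rotation, a graph with uniformly bounded $C^2$-norm. Cover $k\Oe$ by such patches and by interior balls, with bounded overlap.

On each patch the Gagliardo--Nirenberg inequalities hold with uniform constants. Among them are
\[
\|\bv\|_\infty\lesssim\|\bv\|_3^{3/5}\|\bv\|_{W^{2,6}}^{2/5},\qquad\|\nabla\bv\|_6\lesssim\|\bv\|_3^{2/5}\|\bv\|_{W^{2,6}}^{3/5},\qquad\|\nabla\bv\|_{12}^2\lesssim\|\bv\|_\infty\|\bv\|_{W^{2,6}} .
\]
The local estimates for the steady Stokes system \cite[Theorems IV.4.1 and IV.5.1]{Ga} bound $\|\nabla^2\bv\|_p$ on a patch by
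\[
\|\Delta\bv-\nabla\pi\|_p+\|\bw\|_{W^{2,p}}+\|\bv\|_{W^{1,p}}+\inf_{c\in\R}\|\pi-c\|_p
\]
on a larger patch. By Ne\v cas's inequality the last term is controlled by the others. Now sum over the patches, remove $\|\nabla\bv\|_p$ by interpolation, and scale back.
\end{proof}

\section{Approximate strong solutions}\label{sec:approx}

Let $X_N$ be the span of the first $N$ eigenfunctions of $\Delta$ on $\omega$, and let $P_N$ be the orthogonal projection onto it. We look for $\zeta(t)\in X_N$ and an admissible field $\bv(t)$ with flux $\zeta_t$ such that
\begin{equation}\label{galerkin}
\int\big(\partial_t\bv+(\bv\cdot\nabla)\bv\big)\cdot\bP+2\int\D\bv:\D\bP+\int_\omega\mathfrak a\phi+\K'(\zeta)[\phi]=\int\bff\cdot\bP+\int_\omega\frac{g\phi}{m_\eta}
\end{equation}
for all admissible $\bP$ with flux $\phi\in X_N$. The fluid is not discretized, so $\bv$ solves the Navier--Stokes equations with some pressure.

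Fix $\ell$ with $\|\eta_0\|_\infty<\ell<L$. Let $\Psi_\eta(x)=x+\beta(z)\eta(y)\bn(y)$ be the Hanzawa map $\Omega\to\Oe$, where $\beta=1$ near $0$, $\beta=0$ near $-L$ and $\|\beta'\|_\infty<1/\ell$. Denote its Piola transform by $\mathcal P_\eta$. Let $\zeta_0$ correspond to $\eta_0$, and put $\zeta_*=m_{\eta_0}\eta_*$. We prescribe
\begin{equation}\label{dataN}
\zeta(0)=P_N\zeta_0,\qquad\bv(0)=\mathcal P_{\eta(0)}\big(\mathcal P_{\eta_0}^{-1}\bv_0+\mathcal S_0(P_N\zeta_*-\zeta_*)\big).
\end{equation}
The operator $\mathcal S_0$ is bounded from $H^2(\omega)$ to $H^2(\Omega)$, and $\nabla\Psi_{\eta(0)}$ converges in $H^3$. So these data are bounded in the norms of \eqref{data} and converge to the given data.

\begin{proposition}\label{prop:approx}
For large $N$, problem \eqref{galerkin}, \eqref{dataN} has a solution on some interval $[0,t_*]$. It is smooth for $t>0$, and $\bU=\mathcal P_\eta^{-1}\bv$ satisfies $\bU_t\in C([0,t_*];L^2)\cap L^2(0,t_*;H^1)$. It can be continued as long as $\|\eta\|_\infty\le\ell$ and $\|\bU_t\|_2$ stays bounded. While $\|\eta\|_\infty\le\ell$, we have
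\begin{equation}\label{energy}
\sup_t\big(\|\bv\|_2+\|\zeta_t\|_2+\|\eta\|_{H^2}\big)+\int\|\bv\|_{H^1}^2\,dt\le C_0
\end{equation}
with $C_0$ independent of $N$.
\end{proposition}

\begin{proof}
Testing with $\bv$ gives the energy identity. Then \eqref{energy} follows from (K2) and Lemma \ref{lem:john}.

Let $V_N$ be the space of admissible fields on $\Omega$ with flux in $X_N$. On $V_N$ every norm of the flux is bounded by the $L^2$-norm of the field, by the normal trace theorem and since $\dim X_N<\infty$. In terms of $\bU$, the problem says that $\zeta_t$ is the flux of $\bU$ and that
\[
\mathfrak m_\zeta(\bU_t,\bP)+\mathfrak d_\zeta(\bU,\bP)=\mathfrak b_\zeta(\bU,\bU,\bP)+\mathfrak l_{t,\zeta}(\bP),\qquad\bP\in V_N .
\]
All forms depend smoothly on $\zeta\in X_N$. The form $\mathfrak m_\zeta$ is a scalar product equivalent to that of $L^2$. The form $\mathfrak d_\zeta+\mathfrak m_\zeta$ is symmetric and coercive on $H^1$. The functional $\mathfrak l_{t,\zeta}$ is bounded on $L^2$. Finally, $\mathfrak b_\zeta$ is the sum of the Navier--Stokes trilinear form with smooth coefficients and of terms bounded by $C_N\|\bU\|_3\|\bU\|_{H^1}\|\bP\|_2$.

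The classical construction of Kiselev and Ladyzhenskaya \cite{KL} therefore applies. Use Galerkin spaces in $V_N$ that contain $\bU(0)$. Since $\bU(0)\in H^2$, integration by parts bounds $\|\bU_t(0)\|_2$. The equation tested with $\bU$, and its time derivative tested with $\bU_t$, give
\[
\|\bU\|_{H^1}^2\le C_N(1+\|\bU_t\|_2),\qquad\frac d{dt}\mathfrak m_\zeta(\bU_t,\bU_t)+c_N\|\bU_t\|_{H^1}^2\le C_N(1+\|\bU\|_{H^1}^4)(1+\|\bU_t\|_2^2).
\]
This yields a solution with $\bU_t\in L^2(V_N)$ and $\bU_{tt}\in L^2(V_N')$, on an interval determined by $N$ and $\|\bU_t(0)\|_2$. The steady Stokes estimate bounds $\|\bU(t)\|_{H^2}$ in terms of $\|\bU_t(t)\|_2$, which gives the continuation criterion. Smoothness for $t>0$ follows as in \cite{He}, from time-weighted estimates of higher time derivatives and steady Stokes regularity in the smooth domains $\Omega_{\eta(t)}$.
\end{proof}

\section{The acceleration estimate}\label{sec:acc}

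\begin{theorem}\label{thm:acc}
Let $3<s\le\infty$ and $\frac2r+\frac3s=1$. Suppose that the solution of Proposition \ref{prop:approx} exists on $[0,t_*]\subset\overline I$ and satisfies
\[
\|\eta\|_{L^\infty((0,t_*)\times\omega)}\le\ell,\qquad\|\bv\|_{L^r(0,t_*;L^s(\Oe))}\le C_1 .
\]
Then
\[
\sup_{(0,t_*)}\big(\|\eta\|_{H^4}+\|\eta_t\|_{H^2}+\|\eta_{tt}\|_2+\|\bv\|_{H^2}+\|\partial_t\bv\|_2\big)\le C .
\]
The constant depends on $\Omega,K,\ell,T,s,C_1$ and the data, but not on $N$ or $t_*$.
\end{theorem}

\begin{proof}
For a constant $\mu\ge1$ define
\[
\bw=m^{-1}(E\zeta_t)\big(y,\mu(\eta-z)\big)\,\bn,\qquad D_t=\partial_t+\bw\cdot\nabla,\qquad Q\bb=(\bb\cdot\nabla)\bw-(\Div\bw)\bb .
\]
Then $\bw=\bv$ on $\partial\Oe$. By \eqref{E} and \eqref{energy},
\begin{equation}\label{w3}
\|\bw\|_3\le C_*\mu^{-1/3}.
\end{equation}
Constants denoted by $C_*$ do not depend on $\mu$. We fix $\mu$ so large that the terms with the factor $C_*\mu^{-1/3}$ in Steps 1 and 5 can be absorbed. This choice depends only on $\Omega$, $\ell$ and $C_0$.

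Our acceleration is
\[
\dv=\partial_t\bv+\curl(\bv\times\bw)=D_t\bv-Q\bv .
\]
It is solenoidal. On the boundary $D_t\bv=\eta_{tt}\bn$ and $Q\bn=-m^{-1}\partial_zm\,\eta_t\bn$. Hence $\dv$ is admissible with flux $\zeta_{tt}\in X_N$. This is the reason for discretizing $\zeta$ rather than $\eta$. Define
\[
\Lambda^4=1+\sup_{(0,t_*)}\big(\|\dv\|_2^2+\|\zeta_{tt}\|_2^2+\|\zeta_t\|_{H^2}^2\big)+\int_0^{t_*}\|\dv\|_{H^1}^2\,dt<\infty .
\]
We write $a\la b$ if $a\le C_\varepsilon\Lambda^\varepsilon b$ for every $\varepsilon>0$. By interpolation with \eqref{energy},
\begin{equation}\label{zt}
\|\zeta_t\|_{H^j}+\|\eta_t\|_{H^j}\lesssim\Lambda^j\quad(0\le j\le2),\qquad\|\zeta_t\|_\infty+\|\bw\|_\infty\lesssim\Lambda,\qquad\|\mathfrak a\|_2\lesssim\Lambda^2 .
\end{equation}
Since $\bv\times\bw$ vanishes on the boundary, \eqref{galerkin} reads
\begin{equation}\label{eq0}
\begin{aligned}
&\int\dv\cdot\bP+\int(\bv\cdot\nabla)\bv\cdot\bP-\int(\bv\times\bw)\cdot\curl\bP+2\int\D\bv:\D\bP\\
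&\qquad+\int_\omega\mathfrak a\phi+\K'(\zeta)[\phi]=\int\bff\cdot\bP+\int_\omega\frac{g\phi}{m_\eta}.
\end{aligned}
\end{equation}

\medskip\noindent{\bf Step 1:} \emph{Bounds at a fixed time.}
Take $\bP=\bv$ in \eqref{eq0}. The convective term equals $\frac12\int_\omega\zeta_t\eta_t^2=O(\Lambda)$. The third term is at most $C_*\mu^{-1/3}\|\bv\|_{H^1}^2$. Apart from the viscous term, all others are $O(\Lambda^2)$. Lemma \ref{lem:john} gives
\begin{equation}\label{vH1}
\|\bv\|_{H^1}\lesssim\Lambda .
\end{equation}

Let $Y=1+\|\zeta\|_{H^{7/2}}$. Interpolation with $H^2$ gives $\|\nabla\eta\|_\infty\le C_\varepsilon Y^\varepsilon$ and $\|\eta\|_{C^2}\lesssim Y^{2/3}$. Take $\phi=|\nabla|^3\zeta$ and $\bP=\mathcal S_\eta\phi$. By Lemma \ref{lem:ext},
\[
\|\phi\|_2\lesssim Y^{2/3},\qquad\|\bP\|_2\le C_\varepsilon Y^{1/3+\varepsilon},\qquad\|\bP\|_{H^1}\le C_\varepsilon Y^{1+\varepsilon},\qquad\|\bP\|_3\le C_\varepsilon Y^{2/3+\varepsilon}.
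\]
We have $\|(\bv\cdot\nabla)\bv\|_{3/2}\lesssim\Lambda^2$ and $\|\bv\times\bw\|_2\lesssim\Lambda$. So \eqref{eq0} and \eqref{Kb} give $Y^2\le C_\varepsilon(\Lambda^2Y^{2/3+\varepsilon}+\Lambda Y^{1+\varepsilon})$. Hence $Y\la\Lambda^{3/2}$, and
\begin{equation}\label{geom}
\|\nabla\eta\|_\infty\la1,\qquad\|\eta\|_{C^2}\la\Lambda,\qquad\|\zeta\|_{H^{5/2}}\la\Lambda^{1/2}.
\end{equation}

Let $\theta=3/s<1$, and define $\kappa(t)$ by $\|\bv\|_s=\kappa^{1-\theta}$. Then $\kappa^2=\|\bv\|_s^r$. Put
\[
G_0=1+\kappa+\|\bv\|_{H^1}+\Lambda^{-2}\|\dv\|_{H^1},\qquad G=G_0+\Lambda^{-2}\|\zeta_t\|_{H^{5/2}} .
\]
By hypothesis $\int_0^{t_*}G_0^2\,dt\lesssim1$. The trace bound of Lemma \ref{lem:ext} and interpolation give
\begin{equation}\label{trace}
\|\zeta_{tt}\|_{H^{1/2}}\la\Lambda^2G_0,\qquad\|\zeta_t\|_{H^j}\la\Lambda^{j-1/2}G\quad(\tfrac12\le j\le\tfrac52).
\end{equation}
With $e=E\zeta_t$, the chain rule and \eqref{geom} give $|\nabla^2\bw|\la|\nabla^2e|+\Lambda|\nabla e|+|e|$. Therefore, by \eqref{E}, \eqref{zt} and \eqref{trace},
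\begin{gather}
H:=\|\bw\|_{H^2}+\|\zeta_t\|_{H^{3/2}}+\Lambda\|\zeta_t\|_{H^{1/2}}\la\min(\Lambda^{3/2},\Lambda G),\label{H}\\
\|\nabla^2\bw\|_6+\Lambda^2\|\bw\|_6\la\Lambda^2G .\label{w6}
\end{gather}

\medskip\noindent{\bf Step 2:} \emph{The gain from the Serrin condition.}
Put $A=\|\bv\|_\infty+\|\nabla\bv\|_3$ and $\sigma=(1-\theta)/36$. We claim that
\begin{equation}\label{key}
HA\la\Lambda^{2-\sigma/2}G .
\end{equation}
Let $\Lambda_1=\Lambda+\|\eta\|_{C^2}+\|\nabla\bw\|_6^{2/3}$, so that $\Lambda\le\Lambda_1\la\Lambda$. We apply \eqref{stokes} with $k=\Lambda_1$ and
\[
\Delta\bv-\nabla\pi=\dv-\curl(\bv\times\bw)+(\bv\cdot\nabla)\bv-\bff .
\]
For $k\ge\Lambda_1$, \eqref{GN1} gives
\begin{align*}
\|\curl(\bv\times\bw)\|_6&\lesssim\|\bw\|_\infty\|\nabla\bv\|_6+\|\nabla\bw\|_6\|\bv\|_\infty\lesssim\frac{\Lambda_1}k\|\bv\|_{(k)},\\
\|(\bv\cdot\nabla)\bv\|_6&\lesssim\Big(\frac\kappa k\Big)^{1-\theta}\|\bv\|_{(k)} .
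\end{align*}
Both terms are absorbed for $k=k_0:=C(\kappa+\Lambda_1)$ with $C$ large. Together with \eqref{w6} we get
\begin{equation}\label{W26}
\|\bv\|_{(k_0)}\la\Lambda^2G+\kappa^2\|\bv\|_{H^1}.
\end{equation}
Since $\|\nabla\bv\|_3\le k_0^{1/2}\|\nabla\bv\|_2+k_0^{-1/2}\|\nabla\bv\|_6$, it follows from \eqref{GN1} that
\begin{equation}\label{A}
A\la(\kappa+\Lambda)^{-3/2}\Lambda^2G+(\kappa+\Lambda)^{1/2}\|\bv\|_{H^1}.
\end{equation}
We distinguish three cases.

\emph{Case 1: $G\le\Lambda^{1/2-\sigma}$.} Then $\kappa\le\Lambda$, and \eqref{A} gives $A\la\Lambda^{1/2}G$. By \eqref{H}, $HA\la\Lambda^{3/2}G^2\le\Lambda^{2-\sigma}G$.

\emph{Case 2: $\kappa\ge\Lambda^{1+\sigma}$.} By \eqref{A}, \eqref{vH1} and $\kappa\le G$,
\[
A\la\kappa^{-3/2}\Lambda^2G+\kappa^{-1/2}\Lambda G\lesssim\Lambda^{1/2-\sigma/2}G .
\]
Now use $H\la\Lambda^{3/2}$.

\emph{Case 3: $G>\Lambda^{1/2-\sigma}$ and $\kappa<\Lambda^{1+\sigma}$.} Here \eqref{W26} gives $\|\bv\|_{(k_0)}\la\Lambda^{2+2\sigma}G$. Also $\|\bv\|_s\le G^{1-\theta}\le\Lambda^{-\theta(1/2-\sigma)}G$. Apply the first inequality in \eqref{GN2} with $k=\Lambda_1\Lambda^{9\sigma}$. Since $\theta/2=\frac12-18\sigma$, we obtain
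\[
\|\bv\|_\infty\la\big(\Lambda^{1/2-23\sigma/2}+\Lambda^{\theta/2+10\sigma}\big)G\lesssim\Lambda^{1/2-8\sigma}G .
\]
The second inequality in \eqref{GN2}, with $k=k_0$, then yields
\[
\|\nabla\bv\|_3\le\|\nabla\bv\|_2^{3/5}\|\nabla\bv\|_{12}^{2/5}\lesssim G^{3/5}\big(\|\bv\|_\infty\|\bv\|_{(k_0)}\big)^{1/5}\la\Lambda^{1/2-6\sigma/5}G .
\]
Using $H\la\Lambda^{3/2}$ again, we have proved \eqref{key}.

\medskip\noindent{\bf Step 3:} \emph{The differentiated system.}
Let $1/s_*=1/2-1/s$. By Lemma \ref{lem:john},
\begin{equation}\label{serrin}
\|\bv\|_s\|\bb\|_{s_*}\le C_*(\kappa\|\bb\|_2)^{1-\theta}\|\bb\|_{H^1}^\theta .
\end{equation}
We claim that at each time $t>0$, and for each admissible $\bP$ with flux $\phi\in X_N$,
\begin{equation}\label{eq1}
\int\big(\partial_t\dv+(\bv\cdot\nabla)\dv\big)\cdot\bP+2\int\D\dv:\D\bP+\int_\omega\mathfrak a_t\phi+\K''(\zeta)[\zeta_t,\phi]=R_1+R_2 ,
\end{equation}
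where
\begin{align}
|R_1|&\le C_*\big(\mu^{-1/3}\|\dv\|_{H^1}+\|\bv\|_s\|\dv\|_{s_*}+\|\bv\|_{H^1}\|\zeta_{tt}\|_2+1\big)\|\bP\|_{H^1},\label{R1}\\
|R_2|&\lesssim HA\big(\|\bP\|_{H^1}+\kappa\|\bP\|_2\big).\label{R2}
\end{align}
Extend $\bP$ to nearby times by the Piola transform along the flow of $\bw$. Its flux stays equal to $\phi$, and $D_t\bP=Q\bP$ by \eqref{piola}. We differentiate \eqref{eq0} by the rules
\[
\frac d{dt}\int\psi=\int(D_t\psi+\psi\Div\bw),\qquad D_t\nabla\psi=\nabla D_t\psi+O(|\nabla\bw||\nabla\psi|),\qquad D_t\bv=\dv+Q\bv .
\]
We use repeatedly that
\begin{equation}\label{prod}
\big\||\nabla\bw||\nabla\bv|\big\|_2+\big\||\nabla^2\bw||\bv|\big\|_2+\big\||\nabla^2\bw||\nabla\bv|\big\|_{6/5}\lesssim HA .
\end{equation}
We also need the boundary term $J=\int_\omega\phi\,\eta_t\zeta_{tt}/m_\eta$. By Lemma \ref{lem:john} it satisfies
\[
|J|\le C_*\|\phi\|_4\|\eta_t\|_4\|\zeta_{tt}\|_2\le C_*\|\bP\|_{H^1}\|\bv\|_{H^1}\|\zeta_{tt}\|_2 .
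\]

The derivative of the first integral in \eqref{eq0} is
\[
\int D_t\dv\cdot\bP+\int(\bP\cdot\nabla)\bw\cdot\dv=\int\partial_t\dv\cdot\bP+\int(\bw\cdot\nabla)\dv\cdot\bP-\int(\bP\cdot\nabla)\dv\cdot\bw+J .
\]
By \eqref{w3}, the last three terms belong to $R_1$.

The derivative of the second integral is
\[
\int(\bv\cdot\nabla)\dv\cdot\bP-\int(\dv\cdot\nabla)\bP\cdot\bv+J+O\Big(\int|\bv||\bP|\big(|\nabla\bw||\nabla\bv|+|\nabla^2\bw||\bv|\big)\Big).
\]
The two middle terms belong to $R_1$. The last one belongs to $R_2$ by \eqref{serrin} and \eqref{prod}.

For the third integral, the definition of $\bw$ gives $D_t\bw=m^{-1}(E\zeta_{tt})\bn+\mathbf e$. The first summand is bounded in $L^3$ by $C_*\|\zeta_{tt}\|_2$, and $\|\mathbf e\|_2\lesssim\|\zeta_t\|_\infty\|\zeta_t\|_{H^{1/2}}\lesssim H$. The derivative of the third integral is bounded by a constant times
\[
\int\big(|\dv||\bw|+|\bv||E\zeta_{tt}|\big)|\nabla\bP|+\int|\bv|\big(|\mathbf e|+|\bw||\nabla\bw|\big)|\nabla\bP|+\int|\bv||\bw||\nabla^2\bw||\bP| .
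\]
The first of these belongs to $R_1$. By \eqref{w3}, the other two are $O(\|\bv\|_\infty H\|\bP\|_{H^1})$.

The derivative of the viscous term is
\[
2\int\D\dv:\D\bP+O\Big(\int\big(|\nabla\bw||\nabla\bv|+|\nabla^2\bw||\bv|\big)|\nabla\bP|+\int|\nabla^2\bw||\nabla\bv||\bP|\Big),
\]
and the error belongs to $R_2$ by \eqref{prod}. The term with $\bff$ is treated like the first integral. It contributes at most $C_*\|\bP\|_{H^1}$, and so does the term with $g$. This proves \eqref{eq1}--\eqref{R2}.

\medskip\noindent{\bf Step 4:} \emph{The fluid damps the shell.}
We show that
\begin{equation}\label{hidden}
\int_0^{t_*}G^2\,dt\la1 .
\end{equation}
Take $\phi=|\nabla|\zeta_t$ and $\bP=\mathcal S_\eta\phi$ in \eqref{eq1}. Lemma \ref{lem:ext}, together with \eqref{zt}, \eqref{geom} and \eqref{trace}, gives
\[
\|\bP\|_2\la\Lambda^{1/2},\qquad\|\bP\|_{H^1}\la\Lambda^{3/2},\qquad\|\partial_t\bP\|_2\la\Lambda^2G .
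\]
By \eqref{Kc}, $\|\zeta_t\|_{H^{5/2}}^2\le C\K''(\zeta)[\zeta_t,\phi]+C_\varepsilon\Lambda^{4+\varepsilon}$. By \eqref{reynolds}, the two inertial terms in \eqref{eq1} add up to
\[
\frac d{dt}\Big(\int\dv\cdot\bP+\int_\omega\mathfrak a\phi\Big)-\int\dv\cdot\big(\partial_t\bP+(\bv\cdot\nabla)\bP\big)-\int_\omega\mathfrak a\,|\nabla|\zeta_{tt}.
\]
The expression under the time derivative is $\la\Lambda^3$ in modulus. By \eqref{serrin}, $\|\bv\|_s\|\dv\|_{s_*}\lesssim\Lambda^2G_0$. So the second term is $\la\Lambda^4G$. Next,
\[
\|\mathfrak a\|_{H^{1/2}}\lesssim\|\zeta_{tt}\|_{H^{1/2}}+\|\zeta_t\|_\infty\|\zeta_t\|_{H^{1/2}}\la\Lambda^2G_0 ,
\]
so the third term is $\la\Lambda^4G_0^2$. The viscous term and $R_1$ are $\la\Lambda^{7/2}G_0$. By \eqref{key}, $|R_2|\la\Lambda^{7/2}GG_0$. Integrating in time and dividing by $\Lambda^4$, we find
\[
\int_0^{t_*}G^2\,dt\la1+\int_0^{t_*}GG_0\,dt .
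\]
The left-hand side is finite because $\dim X_N<\infty$. The Cauchy--Schwarz inequality gives \eqref{hidden}.

\medskip\noindent{\bf Step 5:} \emph{The second-order energy.}
By \eqref{Ka} and \eqref{energy} there is a constant $C$ such that
\[
\mathcal E=\tfrac12\|\dv\|_2^2+\tfrac12\int_\omega\rho\zeta_{tt}^2+\tfrac12\K''(\zeta)[\zeta_t,\zeta_t]+C
\]
is comparable to $1+\|\dv\|_2^2+\|\zeta_{tt}\|_2^2+\|\zeta_t\|_{H^2}^2$. The choice $\bP=\dv$, $\phi=\zeta_{tt}$ in \eqref{eq1} gives
\[
\frac{d\mathcal E}{dt}+2\|\D\dv\|_2^2=R_1+R_2+\tfrac12\K'''(\zeta)[\zeta_t,\zeta_t,\zeta_t]-\tfrac32\int_\omega\rho'\zeta_t\zeta_{tt}^2-\tfrac12\int_\omega\rho''\zeta_t^3\zeta_{tt}.
\]
The integral with $\rho'$ is estimated like $J$. The one with $\rho''$ is at most $C\|\zeta_t\|_\infty^2\|\zeta_{tt}\|_2\lesssim\mathcal E$. For the quasilinear term, \eqref{Ka} and the coupling condition give
\[
|\K'''(\zeta)[\zeta_t,\zeta_t,\zeta_t]|\lesssim\|\bv\|_\infty\|\zeta_t\|_{H^{3/2}}\|\zeta_t\|_{H^{5/2}}\le\Lambda^2G\,HA .
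\]
By \eqref{R2}, $|R_2|\lesssim\Lambda^2G\,HA$ as well. For $R_1$ we use the choice of $\mu$, then \eqref{serrin} and Young's inequality. With the Korn inequality of Lemma \ref{lem:john} we arrive at
\[
\frac{d\mathcal E}{dt}+c\|\dv\|_{H^1}^2\le C\big(1+\kappa^2+\|\bv\|_{H^1}^2\big)\mathcal E+C\Lambda^2G\,HA .
\]
Here $c$ and $C$ do not depend on $\Lambda$, and the coefficient of $\mathcal E$ has a bounded time integral.

At $t=0$ the fields $\bv$ and $\bw$ are bounded in $H^2$, and $\K'(\zeta)$ is bounded in $L^2$. Integrating the viscous term in \eqref{galerkin} by parts, we get
\[
\Big|\int\dv\cdot\bP+\int_\omega\rho\zeta_{tt}\phi\Big|\lesssim\|\bP\|_2+\|\phi\|_2\qquad\text{at }t=0 .
\]
The pair $(\dv(0),\zeta_{tt}(0))$ is an $L^2$-limit of test pairs, so $\mathcal E(0)\lesssim1$. Gr\"onwall's lemma, \eqref{key} and \eqref{hidden} now give
\[
\Lambda^4\lesssim1+\Lambda^2\int_0^{t_*}G\,HA\,dt\la\Lambda^{4-\sigma/2}.
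\]
Choosing $\varepsilon=\sigma/4$ in the definition of $\la$, we conclude that $\Lambda\lesssim1$.

It follows that $\|\bv\|_{H^1}$, $\|\bw\|_{H^2}$ and $\|\eta\|_{C^2}$ are bounded, and hence so is $\|\partial_t\bv\|_2$. Then \eqref{stokes} with $p=2$ gives $\|\bv\|_{H^2}\lesssim1+\|\bv\|_6\|\nabla\bv\|_3\lesssim1+\|\bv\|_{H^2}^{1/2}$. Finally take $\phi=|\nabla|^4\zeta$ and $\bP=\mathcal S_\eta\phi$ in \eqref{galerkin}, and integrate the viscous term by parts. This gives $\K'(\zeta)[\phi]\lesssim\|\phi\|_2$, and \eqref{Kb} bounds $\|\zeta\|_{H^4}$. The bounds for $\eta$ follow from those for $\zeta$ by the chain rule.
\end{proof}

\section{Weak-strong uniqueness}\label{sec:unique}

\begin{theorem}\label{thm:unique}
Let $(\eta_1,\bv_1)$ be a weak solution and $(\eta_2,\bv_2,\pi_2)$ a strong solution of \eqref{system} with the same data. Then $\eta_1=\eta_2$ and $\bv_1=\bv_2$.
\end{theorem}

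We move the strong solution to the weak domain by a Piola transform, as was done for plates in \cite{SSr}. No Bogovskij correction is needed. The elastic terms are compared by the relative energy method \cite{Da}.

\begin{proof}
Choose $\ell<\ell'<L$ with $|\eta_1|,|\eta_2|<\ell$. Let $\beta\in C_c^\infty(-\ell',\ell')$ be equal to $1$ on $[-\ell,\ell]$. The difference $\delta=\eta_1-\eta_2$ is continuous and vanishes at $t=0$. So it suffices to prove the claim on any interval $[0,t_1]$ on which $\|\beta'\|_\infty|\delta|\le\frac12$. Put
\[
Z=\zeta_1-\zeta_2,\qquad a_i=\partial_t\zeta_i,\qquad\rho_i=\rho(\cdot,\zeta_i),\qquad e=\|Z\|_{H^2}+\|Z_t\|_2 .
\]
Then $\|\delta\|_{H^2}+\|\delta_t\|_2\lesssim e\lesssim1$. In this proof constants may depend on the norms of both solutions.

\medskip\noindent{\bf Step 1:} \emph{The comparison field.}
Extend $\bv_2$ to $\mathcal O=\Omega_{\ell'}$ by $a_2\bn/m$. The extension is solenoidal and continuous across $\partial\Omega_{\eta_2}$. It lies in $L^\infty(I;W^{1,6}(\mathcal O))\cap W^{1,\infty}(I;L^2(\mathcal O))$.

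The map $\Psi(x)=x+\beta(z)\delta(y)\bn(y)$ is a homeomorphism of $\mathcal O$ that takes $\Omega_{\eta_2}$ onto $\Omega_{\eta_1}$. Its Jacobian is bounded above and below, and equals $1+O(|\delta|)$. Let $\mathcal P$ be its Piola transform, and put $q=|\delta|+|\nabla\delta|+|\nabla\delta|^2$. Then
\begin{equation}\label{P}
|(\mathcal P\bb)\circ\Psi-\bb|\lesssim q|\bb|,\qquad|(\nabla\mathcal P\bb)\circ\Psi-\nabla\bb|\lesssim q|\nabla\bb|+(q+|\nabla^2\delta|)|\bb| ,
\end{equation}
and the same holds for $\mathcal P^{-1}$. No product $|\nabla\delta||\nabla^2\delta|$ occurs. The reason is that $\nabla\Psi$ is affine in $\nabla\delta$, while in the chain rule $\nabla\delta$ multiplies only the derivative $\partial_z$, which does not act on $\delta$. Note that $\|q\|_p+\|\nabla^2\delta\|_2\lesssim e$ for every $p<\infty$. Also $|(\mathcal P\bb)\circ\Psi\times\bn|\lesssim|\bb|$, since $\nabla\delta$ enters only the normal component of $\mathcal P\bb$.

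Define
\[
\bar\bv=\mathcal P\bv_2,\qquad\bd=\bv_1-\bar\bv,\qquad\tilde\bd=\mathcal P^{-1}\bd,\qquad\bw=\Psi_t\circ\Psi^{-1}.
\]
By \eqref{P}, $\bar\bv$ is bounded in $H^1$. It is admissible on $\Omega_{\eta_1}$ with flux $a_2$. The field $\tilde\bd\in W^{1,6/5}(\Omega_{\eta_2})$ is solenoidal and has trace $Z_t\bn/m_{\eta_2}$. From \eqref{P} and Lemma \ref{lem:john} we obtain
\begin{equation}\label{diff}
\begin{aligned}
\|\bar\bv\circ\Psi-\bv_2\|_6+\|(\nabla\bar\bv)\circ\Psi-\nabla\bv_2\|_2&\lesssim e,\\
\|(\mathcal P\partial_t\bv_2)\circ\Psi-\partial_t\bv_2\|_{3/2}+\|\bar\bv\times\bw\|_2&\lesssim e,\\
\|\bd\circ\Psi-\tilde\bd\|_3+\|(\nabla\bd)\circ\Psi-\nabla\tilde\bd\|_{6/5}&\lesssim e\|\bd\|_{H^1}.
\end{aligned}
\end{equation}

\medskip\noindent{\bf Step 2:} \emph{The relative energy.}
We claim that, after integration from $0$ to a.e.\ $t$,
\begin{equation}\label{rel1}
\begin{aligned}
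&\frac d{dt}\Big(\tfrac12\|\bd\|_2^2+\tfrac12\int_\omega\rho_1Z_t^2+\K(\zeta_1)\Big)+2\int_{\Omega_{\eta_1}}\D\bv_1:\D\bd\\
&\quad\le\int_{\Omega_{\eta_1}}\big(\bff-\mathcal P\partial_t\bv_2-(\bv_1\cdot\nabla)\bar\bv\big)\cdot\bd+\int_{\Omega_{\eta_1}}(\bar\bv\times\bw)\cdot\curl\bd\\
&\qquad+\int_\omega\Big(\frac g{m_{\eta_1}}-\rho_1\partial_ta_2-\tfrac12\rho_1'a_1a_2\Big)Z_t+\K'(\zeta_1)[a_2].
\end{aligned}
\end{equation}
Mollify $\delta$ and subtract a small constant. This gives smooth functions $\delta^\varepsilon<\delta$ that converge to $\delta$ in $L^p_tH^2\cap W^{1,p}_tL^2\cap C_tW^{1,p}$ for every $p<\infty$. Define $\mathcal P^\varepsilon$, $\bw^\varepsilon$ and $\bar\bv^\varepsilon=\mathcal P^\varepsilon\bv_2$ with $\delta^\varepsilon$ in place of $\delta$.

Near $\partial\Omega_{\eta_1}$ we have $\bar\bv^\varepsilon=a_2\bn/m$. So $(\bar\bv^\varepsilon,a_2/m_{\eta_1})$ is a test pair for the weak solution. Subtract the weak formulation for this pair from the energy inequality, and add the identities
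\begin{align*}
\frac d{dt}\frac12\int_{\Omega_{\eta_1}}|\bar\bv^\varepsilon|^2&=\int_{\Omega_{\eta_1}}\big(\partial_t\bar\bv^\varepsilon+(\bv_1\cdot\nabla)\bar\bv^\varepsilon\big)\cdot\bar\bv^\varepsilon,\\
\frac d{dt}\frac12\int_\omega\rho_1a_2^2&=\int_\omega\big(\rho_1\partial_ta_2+\tfrac12\rho_1'a_1a_2\big)a_2 .
\end{align*}
Express $\partial_t\bar\bv^\varepsilon$ by \eqref{piola} and integrate the curl by parts. There is no boundary term, because $\bar\bv^\varepsilon\times\bw^\varepsilon$ has compact support in $\Omega_{\eta_1}$. The result is \eqref{rel1} for the regularized fields.

By the structure described after \eqref{P}, $\bar\bv^\varepsilon\to\bar\bv$ in $L^4_tH^1\cap C_tL^2$. Likewise $\mathcal P^\varepsilon\partial_t\bv_2$ converges in $L^2_tL^{3/2}$, and $\bar\bv^\varepsilon\times\bw^\varepsilon$ converges in $L^2_tL^2$. Since $\bv_1\in L^2_tH^1\cap L^{8/3}_tL^4$, we may pass to the limit. This proves \eqref{rel1}.

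Next we test the strong equations with $\tilde\bd$. This is allowed because the stress of the strong solution is in $H^1\subset L^6$. We obtain
\begin{equation}\label{rel2}
0=\int_{\Omega_{\eta_2}}\Big(\big(\partial_t\bv_2+(\bv_2\cdot\nabla)\bv_2-\bff\big)\cdot\tilde\bd+2\D\bv_2:\D\tilde\bd\Big)+\int_\omega\Big(\mathfrak a_2+\K'(\zeta_2)-\frac g{m_{\eta_2}}\Big)Z_t .
\end{equation}
Moreover $\K'(\zeta_2)\in L^\infty_tL^2\cap W^{1,\infty}_tH^{-2}$, so that
\begin{equation}\label{rel3}
\frac d{dt}\big(\K(\zeta_2)+\K'(\zeta_2)[Z]\big)=\int_\omega\K'(\zeta_2)a_1+\K''(\zeta_2)[a_2,Z].
\end{equation}
Define
\[
\mathcal R=\tfrac12\|\bd\|_2^2+\tfrac12\int_\omega\rho_1Z_t^2+\K(\zeta_1)-\K(\zeta_2)-\K'(\zeta_2)[Z]+C\|Z\|_2^2 .
\]
Apply \eqref{Ka} on the segment from $\zeta_2$ to $\zeta_1$. For large $C$ this shows $\mathcal R\gtrsim\|\bd\|_2^2+e^2$.

\medskip\noindent{\bf Step 3:} \emph{The remainders.}
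Add \eqref{rel2} to \eqref{rel1} and subtract \eqref{rel3}. By Lemma \ref{lem:K} and $a_2\in L^\infty_tH^2$, the elastic terms combine to
\[
\K'(\zeta_1)[a_2]-\K'(\zeta_2)[a_2]-\K''(\zeta_2)[a_2,Z]=O(e^2).
\]
The other integrals over $\omega$ are $O(e^2)$ as well, because $\partial_ta_2\in L^\infty_tL^2$ and $a_2$ is bounded.

In the fluid terms write $\bv_1=\bd+\bar\bv$. This produces the dissipation $2\|\D\bd\|_2^2$ and the term
\[
\Big|\int(\bd\cdot\nabla)\bar\bv\cdot\bd\Big|\lesssim\|\bd\|_4^2\lesssim\|\bd\|_2^{1/2}\|\bd\|_{H^1}^{3/2}.
\]
By \eqref{diff}, the term with $\curl\bd$ is $O(e\|\bd\|_{H^1})$. What remains is
\[
\int_{\Omega_{\eta_2}}\Big(\big(\partial_t\bv_2+(\bv_2\cdot\nabla)\bv_2-\bff\big)\cdot\tilde\bd+2\D\bv_2:\D\tilde\bd\Big)
-\int_{\Omega_{\eta_1}}\Big(\big(\mathcal P\partial_t\bv_2+(\bar\bv\cdot\nabla)\bar\bv-\bff\big)\cdot\bd+2\D\bar\bv:\D\bd\Big).
\]
Change variables by $\Psi$ in the second integral and compare the factors by \eqref{diff}. The fields $\partial_t\bv_2$, $\bv_2$ and $\nabla\bv_2$ are bounded in $L^2$, $L^\infty$ and $L^6$, respectively. Hence this difference is $O(e\|\bd\|_{H^1})$ too. Korn's and Young's inequalities now give $\mathcal R(t)\lesssim\int_0^t\mathcal R$ for a.e.\ $t$. Therefore $\mathcal R=0$.
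\end{proof}

\section{The main result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Decreasing $r$, we may assume that $\frac2r+\frac3s=1$. Then $r<\infty$. Choose $\ell$ with $\max|\eta|<\ell<L$, and put $C_1=1+\|\bv\|_{L^r(I;L^s)}$. Let $(\eta_N,\bv_N)$ be the solutions from Proposition \ref{prop:approx}. Let $T_N$ be the supremum of all $t\le T$ such that the $N$-th solution exists on $[0,t]$ and satisfies
\begin{equation}\label{stop}
\|\eta_N\|_{L^\infty((0,t)\times\omega)}<\ell,\qquad\|\bv_N\|_{L^r(0,t;L^s)}<C_1 .
\end{equation}
The bounds of Theorem \ref{thm:acc} hold on $(0,T_N)$, uniformly in $N$. By the continuation criterion, either $T_N=T$, or one of the inequalities in \eqref{stop} becomes an equality at $T_N$. The bounds also show that $\bv_N$ and $\partial_t\eta_N$ are uniformly bounded. Hence $T_N$ is bounded away from zero, and $T_N\to T_*>0$ along a subsequence.

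Fix $t<T_*$. By the Aubin--Lions lemma, along a further subsequence $\eta_N$ converges in $C([0,t];H^3)\cap C^1([0,t];H^1)$, and $\bv_N\circ\Psi_{\eta_N}$ converges uniformly on $[0,t]\times\overline\Omega$. The limit inherits the bounds of Theorem \ref{thm:acc}, the coupling condition and the initial data.

Passing to the limit in \eqref{galerkin} with compactly supported solenoidal $\bP$ gives the Navier--Stokes equations, with a pressure in $L^\infty_tH^1$. Now take $\bP=\mathcal S_{\eta_N}\phi$ for a fixed $\phi\in X_k$ of mean zero. In the limit this gives the shell equation up to a term $c(t)m_\eta$ with $c\in L^\infty$. We absorb $c$ into the pressure. So the limit is a strong solution on $(0,t)$. By Theorem \ref{thm:unique} it equals $(\eta,\bv)$.

This holds for every $t<T_*$. Using the uniform bounds on $[t,T_N]$ and letting $t\to T_*$, we find
\[
\limsup_N\|\eta_N\|_{L^\infty((0,T_N)\times\omega)}\le\max|\eta|<\ell,\qquad\limsup_N\|\bv_N\|_{L^r(0,T_N;L^s)}\le C_1-1 .
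\]
Thus $T_N=T$ for all large $N$ in the subsequence. Consequently $(\eta,\bv)$ is a strong solution on $I$. By Theorem \ref{thm:unique}, every weak solution with the same data coincides with it.
\end{proof}

\end{document}
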